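# Stationary Expansion Shocks of Arbitrary Amplitude for a Regularized Boussinesq System

Claude

*Autonomous unpublished manuscript*

**Abstract.** El, Hoefer and Shearer described slowly decaying expansion shocks of the classical Boussinesq system by a formal small-amplitude expansion. We remove the restriction on the amplitude and prove error estimates. For any shock strength, a transition of width $\delta$ is governed by a nonlinear layer equation coupled to the shallow water equations. For suitably prepared data, this reduced problem approximates Boussinesq solutions in the maximum norm on times of order $1/\delta$, for as long as its solution stays regular. The proof rests on a nonlinear stability estimate that is uniform in $\delta$ and needs no spectral or monotonicity hypothesis. For weak shocks we justify the known second order formula. We also show that one set of Riemann data has a continuum of non-entropic zero-dispersion limits.

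## 1. Introduction

The classical Boussinesq system for the depth $h$ and mean velocity $u$ of a shallow fluid layer is

$$h_t+(uh)_x=0,\qquad u_t+uu_x+h_x-\tfrac13u_{xxt}=0. \tag{1}$$

Its dispersive term vanishes on time-independent functions. A step at $x=0$ between states $V_\pm=(h_\pm,u_\pm)$ is therefore a weak solution whenever the Rankine–Hugoniot conditions

$$h_+u_+=h_-u_-,\qquad h_++\tfrac12u_+^2=h_-+\tfrac12u_-^2 \tag{2}$$

hold. If $u_\pm>0$ and $h_->h_+>0$, the step violates the Lax entropy condition, and we call the pair $V_\pm$ *expansive*.

El, Hoefer and Shearer found that such steps, smoothed over a width $\delta\ll1$, survive for a long time. They treated the Benjamin–Bona–Mahony (BBM) equation in [1] and system (1) in [2]. The main result of [2] is a matched asymptotic formula, of second order in a small jump $\epsilon$, supported by simulations. Later asymptotic and numerical work classified the BBM Riemann problem [3] and found further singular BBM solutions [4].

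The global existence theory for (1) in [5, 6, 7] does not address this singular limit. The closest rigorous analysis that we know is that of Bresch, Lannes and Métivier [8]. Under compatibility conditions on the data, they obtain uniform estimates for a Boussinesq transmission problem at a fixed obstacle. We know of no earlier error estimate for expansion shocks of (1), and no earlier evolution law for them at finite amplitude.

This paper supplies both. Sections 2 and 3 derive and solve a reduced problem, using the inner and outer scales of [1, 2] without expanding in the amplitude. Section 4 proves that every smooth reduced solution is a stable limit of solutions of (1) (Theorem 1), and applies this to Riemann data of any strength (Theorem 2). Section 5 justifies the formula of [2] (Theorem 3).

Combining a matched expansion with a stability estimate is the strategy of Goodman and Xin [9] for viscous shocks. Here there is no viscosity, and the natural energy has an indefinite flux at the shock. The new device is an auxiliary half-line problem with a second energy, whose boundary flux cancels the indefinite term exactly.

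As in [8, 9], the data are prepared. In Theorem 2 the smoothed step is modified by $O(\delta^{1/6})$ in the maximum norm, and we make no claim for the unmodified step.

## 2. Expansion shock Riemann data

Write $V=(h,u)$ and $F(V)=(uh,\frac12u^2+h)$. The shallow water system $V_t+F(V)_x=0$ has Riemann invariants and corresponding speeds

$$r=u-2\sqrt h,\quad s=u+2\sqrt h,\qquad \lambda_1=\tfrac14(3r+s),\quad\lambda_2=\tfrac14(r+3s).$$

Solving (2), the expansive pairs are

$$u_\pm=m(1\pm a),\qquad h_\pm=m^2(1\mp a),\qquad m>0,\quad 0<a<1 .$$

They satisfy $\lambda_1(V_-)<0<\lambda_1(V_+)$. Denote the velocity jump by $j=u_+-u_-$ and the discharge by $Q=h_\pm u_\pm$. Then

$$Q=mu_-u_+,\qquad h_--h_+=mj,\qquad s_\pm=m\sigma(\pm a),\qquad \sigma(a)=3-(1-\sqrt{1-a})^2. \tag{3}$$

Fix $s_-=s_0$. Then $j=2s_0a/\sigma(-a)$ has positive derivative for $0\le a<1$. Hence $m$ and $V_\pm$ are smooth functions of $j\in[0,s_0/\sqrt2)$, and they extend smoothly across $j=0$.

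For $0<a<1$ we have $0<\sigma(a)<\sigma(-a)$ and $-\sigma'(a)>\sigma'(-a)>0$. So $s_+=s_0\sigma(a)/\sigma(-a)$ has negative logarithmic derivative, and it tends to $s_0/\sqrt2$ as $a\to1$. Also $|r_+|<2m<s_0/\sqrt2$. Together with a Taylor expansion at $a=0$, this gives

$$\frac{ds_+}{dj}<0,\qquad |r_+|<\frac{s_0}{\sqrt2}<s_+,\qquad s_+-s_0=O(j^3). \tag{4}$$

## 3. Reduced problem and the structure of the expansion shock

Set

$$X=3\delta x,\qquad \tau=3\delta t,\qquad \nu=3\delta^2,\qquad \xi=X/\nu=x/\delta .$$

System (1) becomes

$$V_\tau+F(V)_X=(0,\nu u_{XX\tau}). \tag{5}$$

For a function of $(\xi,\tau)$, the terms of order $1/\nu$ are $(uh)_\xi=0$ and $(\frac12u^2+h)_\xi=u_{\xi\xi\tau}$. Integrating between the states $V_\pm(\tau)$ gives the inner solution $V^{\rm in}=(Q/U,U)$, where

$$U_{\xi\tau}=\Phi:=\frac{U^2}2+\frac QU-\frac{u_\pm^2}2-h_\pm=(U-u_-)(U-u_+)\Big(\frac12+\frac mU\Big). \tag{6}$$

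A *reduced solution* on $[0,T]$ consists of expansive pairs $V_\pm(\tau)$, smooth in $\tau$, and two functions:

- a smooth solution $U>0$ of (6) with limits $u_\pm(\tau)$ as $\xi\to\pm\infty$, such that $U_\xi$ and its derivatives are $O(e^{-2\gamma|\xi|})$ for some $\gamma>0$;
- a shallow water solution $\bar V=(\bar h,\bar u)$ in $X\neq0$ with positive components, which is Lipschitz on each side, has traces $V_\pm(\tau)$ at $X=0$, and is constant for large $\pm X$.

It is *smooth* if $\bar V$ is smooth up to $X=0$ on each side.

In the *reduced Riemann problem*, $\bar V(\cdot,0)$ is a step with an expansive pair $V_\pm^0$, and $U(\cdot,0)=U_0$. The *profile* $U_0$ is any smooth positive function with limits $u^0_\pm$ and the decay above. Since $\lambda_2>0$, the invariant $s$ keeps its initial value $s_0$ throughout $X<0$. By Section 2, $V_\pm(\tau)$ are then determined by $j(\tau)$.

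### 3.1. Inner solution

Take $P=U_\xi$ as the unknown, so that $j=\int P\,d\xi$ and $U=u_-(j)+\int_{-\infty}^\xi P$. Equation (6) becomes

$$P_\tau=\mathcal F(P):=-\Big(\int_{-\infty}^\xi P\Big)\Big(\int_\xi^\infty P\Big)\Big(\frac12+\frac{m(j)}U\Big). \tag{7}$$

Consider the Banach space of continuous functions with norm $\|P\|_\gamma=\sup e^{2\gamma|\xi|}|P|$. The product of the two integrals is a bounded quadratic map of this space into itself. Thus $\mathcal F$ is smooth on the open set where $0<j<s_0/\sqrt2$ and $\inf U>0$, and (7) has a unique maximal solution there. Since $\partial_\xi^k\mathcal F(P)$ involves only $k-1$ derivatives of $P$, smoothness and decay of all derivatives follow by induction.

In particular, the jump obeys

$$j'(\tau)=\int_{\mathbb R}(U-u_-)(U-u_+)\Big(\frac12+\frac mU\Big)d\xi. \tag{8}$$

For example, if $U_0=m+\frac12j\tanh\xi$ and $H=h_-/h_+$, then for every $H>1$,

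$$j'(0)=-\frac{j^2}{4}\Big(1+\frac{H+1}{H-1}\log H\Big).$$

### 3.2. Outer solution

The inner solution supplies boundary data for $r$ on the left, and for both $r$ and $s$ on the right. Let $T_*$ be the supremum of the times for which the reduced Riemann problem has a solution. In general $\bar V$ has corners along the characteristics from the origin. The next lemma rounds them.

**Lemma 1.** *We have $T_*>0$, and the solution is unique. For $T<T_*$ and small $\ell>0$ there is a smooth reduced solution $(\bar V_\ell,\,U(\xi,\tau+\ell))$ on $[0,T]$, with far-field states $V^0_\pm$, such that*

$$|\bar V_\ell-\bar V|\le C\ell,\qquad |\partial_{X,\tau}^k\bar V_\ell|\le C\ell^{1-k}\quad(k=1,2,3).$$

*Proof.* Choose a smooth $\psi$ with $0\le\psi'\le1$, $\psi(t)=0$ for $t\le-2$, and $\psi(t)=t+1$ for $t\ge0$. Put $\psi_\ell(\tau)=\ell\psi(\tau/\ell)$. Let $\bar V_\ell$ have constant data $V_\pm^0$ at $\tau=-2\ell$ and boundary values $V_\pm(\psi_\ell(\tau))$.

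These data are compatible to all orders. So a smooth solution exists as long as its gradient stays bounded and its depth stays positive [10]. The invariants take only their boundary values. On the left the solution therefore takes values among the states $V_-$, and on the right (4) keeps $h$ and $u$ bounded below.

We estimate gradients by Lax's method [11]. Let $z$ be an invariant carried away from the boundary with speed $\lambda$. Let $X(\tau;\alpha)$ be its characteristic leaving $X=0$ at time $\alpha$, and put $J=-\partial_\alpha X$. A subscript $b$ denotes boundary values. Then

$$J|_{\tau=\alpha}=\lambda_b,\qquad Jz_X=-z_b'(\alpha),\qquad J_\tau=\lambda_XJ .$$

The equation for the other invariant gives $\lambda_X=\frac34z_X-\frac14\frac d{d\tau}\log h$ along the characteristic. Hence

$$I(\alpha,\tau):=\frac{h^{1/4}J}{h_b^{1/4}\lambda_b}=1-\frac{3z_b'(\alpha)}{4h_b^{1/4}\lambda_b}\int_\alpha^\tau h^{1/4}\,d\tau'. \tag{9}$$

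On characteristics that start from the initial line, $z_X=0$. So a positive lower bound for $I$ bounds the gradient.

For short times, (9) gives $I_\ell\ge\frac12$ for the rounded problems, uniformly in $\ell$. On any interval where this bound holds, the Arzelà–Ascoli theorem produces a Lipschitz solution $\bar V$. Thus $T_*>0$.

Now let $T<T'<T_*$, and extend $\bar V$ by its initial values to $\tau<0$. Along a characteristic of $\bar V_\ell$, the difference of the corresponding invariants of $\bar V_\ell$ and $\bar V$ changes at a rate at most $C|\bar V_\ell-\bar V|$. Here $C$ depends only on the Lipschitz constant of $\bar V$. The boundary values differ by $O(\ell)$. Gronwall's inequality gives $|\bar V_\ell-\bar V|\le C\ell$ while $\bar V_\ell$ exists. The same argument proves uniqueness.

For $\bar V$, the identities above hold for almost every $\alpha$. Since $\lambda_X$ is bounded, $I\ge c>0$ up to time $T'$. By continuity, the right side of (9) obeys this bound for every $\alpha\ge0$.

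The characteristic of $\bar V_\ell$ starting at $\alpha\ge-2\ell$ stays within $O(\ell)$ of the characteristic of $\bar V$ starting at $\psi_\ell(\alpha)$. Therefore

$$I_\ell(\alpha,\tau)=1-\psi_\ell'(\alpha)+\psi_\ell'(\alpha)\,I(\psi_\ell(\alpha),\tau+2\ell)+O(\ell)\ \ge\ \tfrac12\min(c,1).$$

So $\bar V_\ell$ exists up to $T$ with bounded gradient.

Finally, the second derivatives of the invariants solve linear transport equations with bounded coefficients and boundary values $O(\ell^{-1})$. The third derivatives solve such equations with sources and boundary values $O(\ell^{-2})$. ∎

A decaying shock always emits a fast compression wave, and this limits the lifespan.

**Proposition 1.** *If $u_-^0\le U_0\le u_+^0$, then $j'(0)<0$, $s_+'(0)>0$, and*

$$T_*\le\frac{4\lambda_2(V_+^0)}{3s_+'(0)}<\infty .$$

*Proof.* The signs follow from (8) and (4). The fast characteristic from the origin borders the constant state $V_+^0$. On it, (9) reads $I=1-3s_+'(0)\tau/(4\lambda_2(V^0_+))$, and this must be positive for $\tau<T_*$. ∎

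## 4. Expansion shock for the Boussinesq equations

Let $(\bar V,U)$ be any smooth reduced solution on $[0,T]$. Put $d=(d_1,d_2)=\bar V-V_\pm(\tau)$ for $\pm X>0$. Fix a smooth function $0\le\chi(\xi)\le1$ that vanishes near $0$ and equals $1$ for $|\xi|\ge1$. The composite solution is the smooth function

$$\hat V=(\hat h,\hat u)=V^{\rm in}(\xi,\tau)+\chi(\xi)\,d(X,\tau). \tag{10}$$

Let $L\ge1$ bound the second and third derivatives of $\bar V$. The constants $c,C,\eta_0$ below are independent of $\nu$ and $L$. They depend only on:

- $T$, $\gamma$, and positive lower bounds for $j,U,\bar h,\bar u$;
- bounds for $\partial_\tau^kV_\pm$ and $\|\partial^k_\tau U_\xi\|_\gamma$ with $k\le2$;
- the one-sided $C^1$ norms of $\bar V$, and the size of the region where it is not constant.

We write $\|\cdot\|$ for the norm of $L^2(dX)$, and set

$$N(\rho,v)^2=\|\rho\|^2+\|v\|^2+\nu\|v_X\|^2 .$$

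**Theorem 1.** *Suppose that $(\rho^0,v^0)\in H^2\times H^3$ and*

$$\eta:=\nu^{-3/4}N(\rho^0,v^0)+L\nu^{1/4}\le\eta_0 .$$

*Then the solution of (5) with data $\hat V(\cdot,0)+(\rho^0,v^0)$ exists on $[0,T]$, and there*

$$N(V-\hat V)\le C\nu^{3/4}\eta,\qquad \|u-\hat u\|_\infty\le C\nu^{1/2}\eta,\qquad \|h-\hat h\|_\infty\le C(\eta+\|\rho^0\|_\infty).$$

For a fixed smooth reduced solution and unperturbed data, these three errors are $O(\delta^2)$, $O(\delta^{3/2})$ and $O(\delta^{1/2})$. The proof occupies Sections 4.1–4.3. Solvability for fixed $\nu$ is treated in the Appendix.

### 4.1. Residual of the composite solution

Put $\omega=e^{-\gamma|\xi|}$. Taking $\eta_0$ small forces $\nu$ to be small. Then $\hat h,\hat u\ge c$, and

$$|\hat V-\bar V|+|(\hat V-\bar V)_\tau|\le C\omega,\qquad |(\chi d)_X|\le C,\qquad |d|\le C|X|,\qquad |d_\tau|+|d_{\tau\tau}|\le CL|X|.$$

By (6), the residual of $\hat V$ in (5) is $R=(R_1,R_2)=\tilde R-(0,\nu(\chi d_2)_{XX\tau})$, where

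$$\tilde R=\big(F'(\hat V)-F'(V^{\rm in})\big)V^{\rm in}_X+\hat V_\tau+F'(\hat V)(\chi d)_X .$$

The first term is $O(|\xi|\omega^2)$. The other two are bounded for $|\xi|\le1$. For $|\xi|\ge1$, the shallow water equations reduce their sum to

$$(V^{\rm in}-V_\pm)_\tau+\big(F'(\hat V)-F'(\bar V)\big)\bar V_X=O(\omega).$$

So $|\tilde R|\le C\omega$. Differentiating the same expressions gives $|\tilde R_\tau|\le CL\omega$. Expanding $(\chi d_2)_{XX\tau}$, we obtain

$$|R_1|\le C\omega,\qquad |R_2|\le CL\big(\omega+\nu\mathbf 1_{|X|\le C}\big). \tag{11}$$

We also need $R_2$ in divergence form. Its primitive is $G=\int_{-\infty}^X\tilde R_2-\nu(\chi d_2)_{X\tau}$. Both $G$ and $G_\tau$ are $O(L\nu)$, and for $|X|\ge C$ they differ from their limits by $O(L\nu\omega)$. Let $\beta(X)$ be a fixed smooth function equal to $0$ for $X\le-1$ and to $1$ for $X\ge1$. Set $g=G-G(\infty)\beta$ and $R_0=G(\infty)\beta'$. Then

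$$R_2=g_X+R_0,\qquad \|g\|+\|g_\tau\|+\|R_0\|\le CL\nu. \tag{12}$$

### 4.2. Splitting of the error

Write $V=\hat V+(\rho,v)$. The flux differences are

$$q=u\rho+\hat hv,\qquad f=\hat uv+\tfrac12v^2+\rho .$$

The exact error equations are

$$\rho_\tau+q_X=-R_1,\qquad v_\tau+f_X-\nu v_{XX\tau}=-R_2. \tag{13}$$

Let $K=e^{-|X|/\sqrt\nu}/(2\sqrt\nu)$ be the kernel of $(1-\nu\partial_X^2)^{-1}$. From (12) and (13),

$$v_\tau=-K_X*(f+g)-K*R_0, \tag{14}$$

$$q_\tau+uq_X=-uR_1+u_\tau\rho+(\hat hv)_\tau. \tag{15}$$

We work on a time interval on which

$$N(\rho,v)\le\nu^{3/4}. \tag{16}$$

Since $\|v\|_\infty^2\le\|v\|\|v_X\|$ and $\|K\|+\|K_X\|\le C\nu^{-3/4}$,

$$\|v\|_\infty\le\nu^{-1/4}N(\rho,v),\qquad \|v_\tau\|_\infty\le C\nu^{-3/4}\big(N(\rho,v)+L\nu\big). \tag{17}$$

In particular,

$$u\ge c,\qquad |u_\tau|\le C,\qquad |u-\bar u|\le C(\omega+\sqrt\nu). \tag{18}$$

Let $v_*=v(0,\tau)$. Through the term $\hat h_Xv$, the first equation in (13) contains a concentrated mass source of strength about $mjv_*$. We assign this source to an auxiliary solution $(\zeta,w)$ on $X>0$, with zero initial data:

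$$\begin{gathered}\zeta_\tau+(u\zeta)_X+\bar hw_X=0,\qquad w_\tau+uw_X+p_X=0,\qquad p:=\zeta-\nu w_{X\tau},\\ w=0\quad\text{and}\quad u\zeta=mjv_*\quad\text{at }X=0 .\end{gathered} \tag{19}$$

Given $u$ and $v_*$, this problem is linear. It has a solution with $\zeta\in C(L^2)$ and $w\in C^1(H_0^1)$; see the Appendix. The second equation shows that $p\in H^1(0,\infty)$. We write $p_*=p(0,\tau)$.

Because $w_\tau(0,\tau)=0$, every $\varphi\in H^1(0,\infty)$ satisfies

$$\int_0^\infty(p\varphi+\nu p_X\varphi_X)=\int_0^\infty(\zeta\varphi-\nu uw_X\varphi_X). \tag{20}$$

Taking $\varphi=p$ gives $\|p\|^2+\nu\|p_X\|^2\le CN(\zeta,w)^2$.

By (19), the right side of (20) is $C^1$ in $\tau$ as a functional on $H^1$. Hence $p\in C^1(H^1)$, and

$$\int_0^\infty(p_\tau\varphi+\nu p_{X\tau}\varphi_X)=mjv_*\varphi(0)+\int_0^\infty\big(up\varphi_X-\nu u_\tau w_X\varphi_X-\bar hw_X\varphi\big). \tag{21}$$

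Thus $(w,p)$ also solves a system of Boussinesq type, in which the dispersion acts on $p$. This provides the second energy.

Extend $\zeta$ and $w$ by zero to $X<0$, and define the remainder

$$\rho_1=\rho+kv-\zeta,\qquad v_1=v-w,\qquad k=(\hat h-\bar h)/u .$$

Then $|k|+|k_\tau|\le C\omega$ and $u\rho_1=q-\bar hv-u\zeta$. By (3), the jumps of $\bar hv$ and $u\zeta$ at $X=0$ cancel. Hence, in distributions on $\mathbb R$,

$$\rho_{1\tau}+(u\rho_1)_X+\bar hv_{1X}=-R_1+(kv)_\tau-\bar h_Xv, \tag{22}$$

$$v_{1\tau}+uv_{1X}+\hat u_Xv+(\rho_1-kv-\nu v_{1X\tau})_X=-R_2-p_*\,\delta_{X=0}. \tag{23}$$

Here $\bar h_X$ is the bounded derivative away from $X=0$, and $\delta_{X=0}$ is the Dirac mass.

### 4.3. Energy estimates

Introduce the layer norm $|y|_\omega^2=\int\omega y^2\,d\xi$, and set

$$Z=N(\rho_1,v_1)+N(\zeta,w)+L\nu,\qquad D^2=v_*^2+p_*^2+|\zeta|_\omega^2+|q|_\omega^2 .$$

Call a term *negligible* if it is $O(Z^2+ZD)$, and write $\doteq$ for equality up to such terms. Integrals are in $dX$ unless marked otherwise. The Cauchy–Schwarz inequality gives

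$$|\varphi(X)-\varphi(0)|\le|\xi|^{1/2}\sqrt\nu\,\|\varphi_X\|, \tag{24}$$

$$\int(\omega+\sqrt\nu)|y\varphi_X|\le\big(|y|_\omega+\|y\|\big)\sqrt\nu\,\|\varphi_X\|, \tag{25}$$

$$\int\omega|y|\le C\nu|y|_\omega. \tag{26}$$

We have $N(\rho,v)\le CZ$. We also have $\sqrt\nu\|\varphi_X\|\le CZ$ for $\varphi=v,v_1,w$, and for $\varphi=p$ on $X>0$. By (24) and the definitions, each $y\in\{v,v_1,w,p,\zeta,q,\rho,\rho_1\}$ satisfies

$$\|y\|\le CZ,\qquad |y|_\omega\le C(Z+D).$$

For these $y$ and $\varphi$, the integral (25) is negligible. By (18), we may therefore replace $u$ by $\bar u$ in front of any product $y\varphi_X$. By (11), (17) and (26), the following are negligible as well:

$$\int|R_1y|,\qquad\int|R_2y|,\qquad \int\omega\,(|v|+|v_\tau|)\,|y|. \tag{27}$$

**Energy of the remainder.** By (2), $\bar Q=\bar u\bar h$ is Lipschitz across $X=0$. Put

$$E_1=\frac12\int\Big(\frac{u\rho_1^2}{\bar Q}+v_1^2+\nu v_{1X}^2\Big).$$

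Test (22) with $u\rho_1/\bar Q$ and (23) with $v_1$. The transport term in (22) and the time derivative of $u/\bar Q$ contribute $O(Z^2)$. The coupling terms combine to $\int(1-u/\bar u)\rho_1v_{1X}$, which is negligible by (25), as is $\int kvv_{1X}$. The source $\bar h_Xv$ contributes $O(Z^2)$, and the other sources, apart from the Dirac mass, are covered by (27).

Two integrals remain. Integrating by parts on each half-line,

$$-\int uv_1v_{1X}\doteq-\int\bar uv_1v_{1X}\doteq\tfrac12jv_*^2 .$$

By (24) and $v_1(0,\tau)=v_*$,

$$-\int\hat u_Xvv_1\doteq-\int U_\xi vv_1\,d\xi\doteq-jv_*^2 .$$

Only $\int U_\xi\,d\xi=j$ enters here, so the profile need not be monotone. We conclude that

$$E_1'\doteq-\tfrac12jv_*^2-v_*p_*. \tag{28}$$

**The two auxiliary energies.** Put

$$E_2=\frac12\int_0^\infty\big(\bar hw^2+p^2+\nu p_X^2\big).$$

Take $\varphi=p$ in (21), and multiply the equation for $w$ by $\bar hw$. The coupling terms give $-\int\bar h(wp)_X=\int\bar h_Xwp=O(Z^2)$. The terms containing $u_\tau$ or $\bar h_\tau$ are also $O(Z^2)$. Replacing $u$ by $\bar u$ and integrating by parts gives $\int\bar huww_X\doteq0$ and $\int upp_X\doteq-\frac12u_+p_*^2$. Thus

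$$E_2'\doteq mj\,v_*p_*-\tfrac12u_+p_*^2. \tag{29}$$

The indefinite terms in (28) and (29) cancel in $E_1+E_2/(mj)$, whatever the amplitude.

To control $\zeta$, put

$$E_3=\frac12\int_0^\infty\Big((1+\omega)\frac{u\zeta^2}{\bar Q}+w^2+\nu w_X^2\Big).$$

Test the equations in (19) with $(1+\omega)u\zeta/\bar Q$ and $w$. The coupling term $\int[1-(1+\omega)u/\bar u]\zeta w_X$ is negligible, and so is $\int uww_X$. Since $\omega_X=-\gamma\omega/\nu$ on $X>0$,

$$E_3'\doteq\frac{(mjv_*)^2}{Q}-\frac\gamma2\int_0^\infty\omega\,\frac{(u\zeta)^2}{\bar Q}\,d\xi. \tag{30}$$

**The mass flux in the layer.** It remains to control $|q|_\omega$. Define

$$b(\xi,\tau)=\frac1Q\Big(u_--U+\frac{\gamma j}2\int_{-\infty}^\xi\omega\,d\xi\Big).$$

Then $|b|+|b_\tau|\le C\omega$. Moreover $(1/\hat h)_X=(U/Q)_X+O(1)$, so

$$\Big(\frac1{\hat h}+b\Big)_X=\frac{\gamma j\,\omega}{2Q\nu}+O(1). \tag{31}$$

Consider the indefinite functional

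$$M=\int\Big(\frac{u\rho^2}{2\hat h}+\rho v+\frac{\hat uv^2}2+\frac{v^3}6+gv\Big)+\int\frac{bq^2}{2u},\qquad |M|\le CZ^2 .$$

The derivative of the first integral is

$$\int\frac q{\hat h}\,\rho_\tau+\int(f+g)v_\tau+O(Z^2).$$

Since $K_X$ is odd, (14) gives $\int(f+g)v_\tau=-\int(f+g)\,K*R_0=O(Z^2)$. By (13) and (27), $\int q\rho_\tau/\hat h\doteq\frac12\int(1/\hat h)_Xq^2$. By (15) and (27), the derivative of the second integral in $M$ equals $\frac12\int b_Xq^2$ up to negligible terms. Hence (31) yields

$$M'\doteq\frac{\gamma j}{4Q}\,|q|_\omega^2. \tag{32}$$

**Completion of the proof.** For a small fixed $\kappa>0$, let

$$\mathcal E=E_1+\frac{E_2}{mj}+\kappa E_3-\kappa^2M+(L\nu)^2 .$$

Then $(c\kappa-C\kappa^2)Z^2\le\mathcal E\le CZ^2$, so $\mathcal E$ is equivalent to $Z^2$. By (28)–(30) and (32),

$$\mathcal E'\le-\Big(\frac j2-C\kappa\Big)v_*^2-cp_*^2-c\kappa|\zeta|_\omega^2-c\kappa^2|q|_\omega^2+C(Z^2+ZD).$$

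The negative terms control $D^2$, so Young's inequality gives $\mathcal E'\le C\mathcal E$. It follows that

$$N(\rho,v)\le CZ(0)\le C\nu^{3/4}\eta .$$

For small $\eta_0$ this strictly improves (16). By (17), it also gives $\|v\|_\infty\le C\nu^{1/2}\eta$ and $\|v_\tau\|_\infty\le C\eta$.

To bound the depth, integrate (15) along $dX/d\tau=u$. Since $u\ge c$, the integral of $|R_1|$ along such a path is $O(\nu)$. Using $\rho=(q-\hat hv)/u$ and $|u_\tau|\le C$, Gronwall's inequality gives

$$\|q\|_\infty+\|\rho\|_\infty\le C(\eta+\|\rho^0\|_\infty).$$

Thus $h$ and $u$ stay bounded. By the continuation criterion in the Appendix, the solution and the bound (16) persist up to time $T$. This proves Theorem 1. ∎

### 4.4. Uniformly valid solution for Riemann data

**Theorem 2.** *Let $V_\pm^0$ be any expansive pair and $U_0$ any profile. Let $(\bar V,U)$ solve the reduced Riemann problem, and let $T<T_*$. For all small $\delta$ there is a solution $V^\delta$ of (1), with smooth data and far-field states $V_\pm^0$, such that*

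$$\Big|V^\delta(x,t)-\Big[\bar V(3\delta x,3\delta t)+V^{\rm in}\Big(\frac x\delta,3\delta t\Big)-V_\pm(3\delta t)\Big]\Big|\le C\delta^{1/6} \tag{33}$$

*for $\pm x>0$ and $0\le t\le T/(3\delta)$. In particular, its data lie within $C\delta^{1/6}$ of the smoothed step $V^{\rm in}(x/\delta,0)$.*

*The estimate persists under every perturbation $(\rho^0,v^0)\in H^2\times H^3$ of the data with $N(\rho^0,v^0)\le\delta^{5/3}$ and $\|\rho^0\|_\infty\le\delta^{1/6}$.*

*Proof.* Take $\ell=\delta^{1/6}$ in Lemma 1, and use the corresponding composite (10) at $\tau=0$ as data. The constants of Theorem 1 are uniform in $\ell$, and $L\le C\delta^{-1/3}$. Hence $\eta\le C\delta^{1/6}$, with or without the perturbation. Finally, the composite differs from the bracket in (33) by $O(\ell+\nu)$. ∎

**Corollary.** *For every expansive pair and every $T>0$, the shallow water Riemann problem has a continuum of weak solutions on $[0,T]$ that violate the Lax condition at all times and are limits of solutions of (5) as $\nu\to0$. The convergence is bounded, and uniform away from $X=0$.*

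*Proof.* Take a monotone profile, so that $j'(0)<0$. For $\varkappa>0$, the pair $\bar V(\varkappa X,\varkappa\tau)$, $U(\xi/\varkappa,\varkappa\tau)$ is a reduced solution with the same Riemann data. Its jump is $j(\varkappa\tau)$, so different values of $\varkappa$ give different solutions. Theorem 2 applies whenever $\varkappa T<T_*$. ∎

## 5. Weak shocks: second order approximation

Following [2], take $h_+^0=1$ and $h_-^0=(1+\epsilon/2)^2$. In this section put

$$c=1+\frac\epsilon4+\frac{\epsilon^2}{96},\qquad \theta=1+\frac34\epsilon\tau=1+\frac94\epsilon\delta t,\qquad A=\frac\epsilon{2\theta},$$

$$\mu_\pm=\frac32A\pm\frac18A^2,\qquad S=\operatorname{sech}^2\xi .$$

Then $s_0=3c+O(\epsilon^3)$, $j(0)=\epsilon+O(\epsilon^3)$ and $A'=-\frac32A^2$. In our variables, the composite formula of [2] reads

$$r^E=-c+\tfrac43\Lambda+2A(\tanh\xi-\operatorname{sgn}\xi)+\tfrac{17}{12}A^2S,\qquad s^E=3c-\tfrac34A^2S, \tag{34}$$

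where

$$\Lambda=\begin{cases}\pm(1+|X|)\,\mu_\pm(\tau),&0<\pm X<\mu_\pm(0)\tau,\\ \pm\mu_\pm(0),&\pm X\ge\mu_\pm(0)\tau .\end{cases}$$

**Theorem 3.** *There are absolute constants $\epsilon_0,C>0$ and $n\ge1$ with the following property. Let $0<\epsilon<\epsilon_0$, and take*

$$U_0=m+\tfrac12j\tanh\xi+\tfrac1{12}j^2S,$$

*with $m$ and $j$ at their initial values. Define $T_\epsilon$ by $\theta(T_\epsilon)=\epsilon^{-1/(n+1)}$. Then $T_\epsilon<T_*$. For small $\delta$, the Riemann invariants of the solutions in Theorem 2 satisfy*

$$|r-r^E|+|s-s^E|\le C\epsilon^3\theta^n+C_\epsilon\delta^{1/6},\qquad x\in\mathbb R,\quad 0\le\tau\le T_\epsilon .$$

So the error is $O(\epsilon^3)$ on the time scale $1/(\epsilon\delta)$ of [2], once $\delta$ is small enough. The algebraic decay law remains valid while the jump falls by a power of $\epsilon$.

*Proof.* **Inner solution.** Take $\gamma=1$. Put $y_E=A\tanh\xi+\frac13A^2S$ and $P_E=\partial_\xi y_E$. For $P=P_E$ we have $j=2A$, $U=m+y_E$ and $m=1+O(\epsilon)$. Therefore

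$$\mathcal F(P_E)=(y_E^2-A^2)\big(\tfrac32-A\tanh\xi+O(\epsilon A)\big)=-\tfrac32A^2S+2A^3S\tanh\xi+O(\epsilon A^3S).$$

The first two terms on the right are exactly $\partial_\tau P_E$.

The map $\mathcal F$ is smooth near $P=0$ and vanishes there to second order, so $\|\mathcal F'(P)\|\le C\|P\|_\gamma$. Let $e=\|P-P_E\|_\gamma$. As long as $e\le A$,

$$e(\tau)\le C\epsilon^3+C\int_0^\tau(Ae+\epsilon A^3)\,d\tau' .$$

Since $\int_0^\tau A=\frac23\log\theta$ and $\int_0^\infty A^3=O(\epsilon^2)$, Gronwall's inequality gives $e\le C\epsilon^3\theta^n$ for some $n\ge1$. For $\theta\le2\epsilon^{-1/(n+1)}$ this is $O(\epsilon A)$, so the assumption $e\le A$ persists. On this interval the inner solution exists, and

$$j=2A+O(\epsilon^3\theta^n),\qquad j'=-3A^2(1+O(\epsilon))<0 .$$

Write $y=U-m$. Since $Q=m(m^2-j^2/4)$,

$$s(V^{\rm in})=U+2\sqrt{Q/U}=3m+\frac{3y^2-j^2}{4m}+O(\epsilon^3).$$

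Letting $\xi\to-\infty$ gives $m=c+j^2/48+O(\epsilon^3)$. Using $r=2u-s$, we find, up to errors $O(\epsilon^3\theta^n)$,

$$\begin{gathered}s(V^{\rm in})-s_\pm=-\tfrac34A^2S,\qquad r(V^{\rm in})-r_\pm=2A(\tanh\xi\mp1)+\tfrac{17}{12}A^2S,\\ \tfrac34(r_\pm+c)=\pm\mu_\pm .\end{gathered} \tag{35}$$

**Outer solution.** We have $dr_\pm/dj=\pm1+O(\epsilon)$ and $j'<0$. Hence (9) gives $I\ge1$ on slow characteristics. By (4), $s_+'=O(\epsilon^4)$, while $\tau=O(\epsilon^{-3/2})$. So $I\ge\frac12$ on fast characteristics. These bounds hold equally for the rounded problems of Lemma 1, and therefore $T_*>T_\epsilon$. By (4) again, $\bar s=3c+O(\epsilon^3)$.

Define $\Lambda^\circ$ like $\Lambda$, with $\mu_\pm(\tau)$ replaced by $\mu_\pm^\circ=\mu_\pm(0)/(1+\mu_\pm(0)\tau)$. On each side of $X=0$, it is a Lipschitz solution of $\Lambda^\circ_\tau+\Lambda^\circ\Lambda^\circ_X=0$ with $\Lambda^\circ_X\ge0$.

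A direct calculation gives $\mu_\pm'+\mu_\pm^2=A^4/64$. Hence $1/\mu_\pm-1/\mu_\pm^\circ=O(\int_0^\tau A^2)=O(\epsilon)$, and $\mu_\pm-\mu_\pm^\circ=O(\epsilon A^2)$. Since $1+|X|=O(\theta)$ inside the fans, $\Lambda-\Lambda^\circ=O(\epsilon^3)$.

Let $W=\frac34(\bar r+c)-\Lambda^\circ$. The slow speed is $\frac34(\bar r+c)+O(\epsilon^3)$, and $\bar r$ is constant on slow characteristics. Along them,

$$\frac{dW}{d\tau}=-\big(W+O(\epsilon^3)\big)\Lambda_X^\circ$$

for almost every $\tau$, with a one-sided derivative at a corner of $\Lambda^\circ$. As $\Lambda_X^\circ\ge0$, $|W|$ never exceeds the larger of its starting value and $C\epsilon^3$. By (35), the starting values on $\tau=0$ and on $X=0$ are $O(\epsilon^3\theta^n)$. Thus

$$\bar r=-c+\tfrac43\Lambda+O(\epsilon^3\theta^n).$$

**Composite solution.** For $z=r$ or $s$, the invariant $z$ of the bracket in (33) equals $\bar z+z(V^{\rm in})-z_\pm$, up to an error $C|d|\,|V^{\rm in}-V_\pm|\le C_\epsilon\nu$. Inserting (35) and the outer estimates gives (34) with the stated error. ∎

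## 6. Discussion

At every amplitude, the slow decay of an expansion shock of (1) is governed by the layer equation (6), closed by the constancy of the incoming Riemann invariant. The formula of [2] is the weak-shock expansion of one solution of this problem. Other profiles give other decay laws, so the zero-dispersion limit depends on the shape of the initial transition as well as on the Riemann data. A decaying shock also emits a fast compression wave. For weak shocks this wave has size $O(\epsilon^3)$ and is absent from (34), yet by Proposition 1 it forces the reduced solution to lose regularity in finite time.

Three questions remain open. The first is whether the unmodified step obeys the same approximation. The corners of the outer solution are too singular for the threshold (16), and treating them appears to require dispersive estimates. The second is uniformity in $\epsilon$: Theorem 3 takes $\delta$ small depending on $\epsilon$, and does not establish the whole range $\delta\ll\epsilon^{1/2}$ proposed in [2]. The third is the behavior after $T_*$, where breaking of the fast wave should produce a dispersive shock downstream.

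## Appendix

Here $\nu>0$ is fixed, and constants may depend on it.

**The error equations.** In (13)–(14), $\rho$ solves a transport equation with velocity $\hat u+v$, and $v$ solves an ordinary differential equation in $H^3$, because convolution with $K_X$ maps $H^2$ into $H^3$. The residual is smooth and decays with all its derivatives. The usual iteration is bounded in $H^2\times H^3$ and contracts in $L^2\times H^1$ for short times. It gives a unique solution with $\rho\in C(H^2)\cap C^1(H^1)$ and $v\in C^1(H^3)$.

Suppose that $h$ and $u$ stay bounded on a finite interval. The identity

$$\nu u_{X\tau}=\big(\tfrac12u^2+h\big)-K*\big(\tfrac12u^2+h\big)$$

then bounds $u_X$. The standard product and commutator estimates give $Y'\le C(1+Y)$ for $Y=\|\rho\|_{H^2}^2+\|v\|_{H^3}^2$. So the solution continues as long as $h$ and $u$ are bounded.

**The auxiliary problem.** The equation for $w$ in (19) means that

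$$\int_0^\infty(w_\tau\varphi+\nu w_{X\tau}\varphi_X)=\int_0^\infty(\zeta\varphi_X-uw_X\varphi)\qquad\text{for all }\varphi\in H_0^1(0,\infty).$$

By the Riesz representation theorem, $w_\tau\in H_0^1$ is a bounded linear function of $(\zeta,w)\in L^2\times H_0^1$. Given $w$, the equation for $\zeta$ is solved along characteristics, with inflow at $X=0$ because $u>0$. Picard iteration gives $\zeta\in C(L^2)$ and $w\in C^1(H_0^1)$ on the whole interval.

The weighted $L^2$ identities used for $\zeta$ and $\rho_1$ are those of a scalar transport equation with $C^1$ velocity, $L^2$ source and Lipschitz weight. They follow by smooth approximation of the data and the source.
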